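\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\HH{{\mathbb H}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\one{{\mathbf 1}}
\def\eref#1{(\ref{#1})}
\DeclareMathOperator{\flow}{sf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\sloppy

\title{\bf Spectral gaps of magnetic operators on hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a cocompact Fuchsian group, and let $A$ be a self-adjoint
lattice operator of finite range which commutes with the magnetic
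translations by $\Gamma$. We prove that the spectrum of $A$ has finitely many
gaps, whether the magnetic flux is rational or not. The bound on their number
depends neither on the flux nor on the coefficients of $A$. In particular, the
Harper operator of a regular hyperbolic tiling never has a Cantor spectrum,
with or without a periodic potential. For lattice operators, this answers in
the negative the generalized Ten Martini problem of Marcolli and Mathai. The
proof rests on a first-passage decomposition of the Green kernel along a free
subgroup, from which we derive an inequality of Milnor--Wood type for the gap
labels.
\end{abstract}

\smallskip

\textsl{AMS classification (2020):} Primary 47A10, 47B39, 81Q10;
Secondary 20H10, 46L80, 58J30, 60B15.

\section{Introduction}\label{se-intro}

The Harper operator of a planar graph is obtained from the simple random walk
by attaching to each step a phase, which accounts for a constant magnetic
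field \cite{suna}. On the square lattice, its spectrum is a finite union of
intervals when the flux $\theta$ is rational, and a Cantor set when $\theta$
is irrational. The second fact belongs to the Ten Martini problem, whose
solution was completed by Avila and Jitomirskaya \cite{AvJi}. The
corresponding theory for the hyperbolic plane was set up by Carey, Hannabuss,
Mathai and McCann \cite{CHMM} and by Marcolli and Mathai \cite{MaMa99}. For a
surface group, they proved that the integrated density of states in a gap has
the form
\[
k+l\theta, \qquad k,l\in\Z\:.
\]
Hence there are finitely many gaps if $\theta$ is rational, with a bound which
grows with the denominator. If $\theta$ is irrational, the permitted values
are dense and no bound follows. The question whether a suitable periodic
operator then has infinitely many gaps, or even a Cantor spectrum, is the
{\em generalized Ten Martini problem}, see \cite{MaMa99,MaMa06}.

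\medskip

The question makes sense both for differential operators and for lattice
operators of finite range. We settle it for the latter, and the answer is no.
Lattice operators are the direct analogue of the Euclidean model. They also
describe the hyperbolic circuits which are now built in the laboratory
\cite{KFH}.

\medskip

We borrow the language of first passage and traffic from the method of Mairesse and Math\'eus \cite{MaMa07} for
random walks on a free product $\star_i G_i$ of finite groups. It has two
ingredients. First-passage probabilities multiply along the tree of cosets, a
property which goes back to \cite{DyMa} (see \cite{derr} for walks of finite
range). And the branches of the tree share a fixed amount of traffic: if $q_i$
is the sum of the probabilities of hitting the non-trivial elements of $G_i$,
then $\sum_i q_i/(1+q_i)=1$. A surface group has no cut points, and a magnetic
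Green kernel is not positive. Still, both ingredients have analogues as inequalities,
once branches are replaced by half-planes and probabilities by
$\ell^2$-norms. The argument has three parts.

\medskip

{\em Section \ref{se-green}} - We prove a {\em Traffic Inequality}, whose
constant does not depend on the width of the gap. It provides a free subgroup,
with generators of bounded length, along which the Green kernel decays at a
prescribed rate. As a result, the operator stays invertible when it is twisted
by non-unitary representations of this subgroup of moderate norm.

\medskip

{\em Section \ref{se-edge}} - We identify the label $l$, up to sign, with a
spectral flow along the axis of an arbitrary element of the group. This is
done by solving one model explicitly.

\medskip

{\em Section \ref{se-martini}} - We twist by a path of representations in
$U(1,1)$ to bound this spectral flow. For an operator of range $R$ with $n$
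sites per fundamental domain, we get
\[
|l|\leq C\,n\log(n+1), \qquad C=C(\Gamma,R)\:.
\]
So there are $O(n^2\log (n+1))$ gaps, uniformly in the flux and the
coefficients. This is Theorem \ref{th-main}, the main result of the paper.

\medskip

To our knowledge, finiteness at irrational flux was open even for the Harper
operator without potential. The result agrees with the numerical study
\cite{SUTB}, in which the hyperbolic Hofstadter butterflies show no fractal
structure. The recent works \cite{bord,nach} deal with the regularity of the
spectral measure on surface groups and hyperbolic tilings, which is a
different matter from counting gaps.

Several of our tools are borrowed. The Traffic Inequality is a count of von
Neumann dimension, as in \cite{atiy}. Reading a gap label on an edge is the
bulk-edge correspondence \cite{hats}, studied in the hyperbolic plane in
\cite{LuTh}, and the model of Section \ref{se-edge} is a variant of the
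network of \cite{ChCo}. Signatures twisted by flat bundles with an indefinite
form go back to Lusztig \cite{lusz} and Meyer \cite{meye}, and they are a
known route to inequalities like those of Milnor and Wood \cite{miln,wood}.

\section{Preliminaries}\label{se-prel}

\paragraph{Notations.}
Let $(\HH,d)$ be the hyperbolic plane and $\TT$ the unit circle of $\CC$. A
{\em half-plane} $S$ is an open or closed region bounded by a geodesic
$\partial S$. Its complement $S^c$ is again a half-plane. Set $J=\diag(1,-1)$
and $U(1,1)=\{h\in GL_2(\CC)\mid h^*Jh=J\}$. A {\em gap} of a self-adjoint
operator is a bounded component of the complement of its spectrum in $\R$.

\subsection{Magnetic operators on hyperbolic lattices}

Let $\Gamma$ be a discrete and cocompact group of isometries of $\HH$.

\begin{definition}
A {\em magnetic lattice} consists of a $\Gamma$-set $X$ with a finite number
$n$ of orbits, an equivariant map $X\rightarrow\HH$, and unitary operators
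$(T_\gamma)_{\gamma\in\Gamma}$ on $\ell^2(X)$ such that
\[
T_\gamma\delta_x\in\TT\,\delta_{\gamma x},\qquad
T_\gamma T_{\gamma'}=\omega(\gamma,\gamma')\,T_{\gamma\gamma'},\qquad
\omega(\gamma,\gamma')\in\TT\:.
\]
An operator $A$ on $\ell^2(X)$ is {\em periodic} if it commutes with every
$T_\gamma$. It has {\em range} $R$ if $A(x,y)=0$ whenever $d(x,y)>R$.
\end{definition}

The elements of $X$ are the {\em sites}, and $\omega$ is the {\em multiplier}.
We use the same letter for a site and for its position in $\HH$, although
several sites may share a position. For $E\subset\HH$, let $X_E$ be the set of
sites lying in $E$, and let $\one_E$ be the projection onto $\ell^2(X_E)$.

Except in Corollaries \ref{co-fuchs} and \ref{co-harper}, we assume that
$\Gamma$ is torsion-free and preserves the orientation. It is then a surface
group of genus $g\geq 2$, with generators $\alpha_i,\beta_i$ and relation
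$\prod_i[\alpha_i,\beta_i]=1$. It acts freely on $X$, and each $c\neq 1$ is a
translation along a geodesic, its {\em axis}. The {\em flux} $\theta$ is
defined modulo 1 by
\[
\prod_{i=1}^g\,[T_{\alpha_i},T_{\beta_i}]=e^{2\pi i\theta}\:.
\]

The letters $C,C_0,C_1,\ldots$ denote constants which depend only on $R$ and
on the group of isometries $\Gamma$. Since $\Gamma$ is discrete and cocompact,
every path $Z\subset \HH$ of length $\ell$ satisfies
\begin{equation}\label{eq-count}
\#\{x\in X\mid d(x,Z)\leq R\}\ \leq\ C_0\,n\,(1+\ell)\:.
\end{equation}

\subsection{Density of states and gap labels}

Let $\cA(X)$ be the norm closure of the periodic operators of finite range.
Let $x_1,\ldots,x_n$ represent the orbits. The basis $(T_\gamma\delta_{x_j})$
identifies $\cA(X)$ with $M_n(\cA_\omega)$, where
$\cA_\omega=C^*_r(\Gamma,\bar\omega)$ is the reduced twisted group
$C^*$-algebra. The formula $\tau(B)=\sum_j B(x_j,x_j)$ defines a faithful
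trace. The {\em integrated density of states} of a self-adjoint $A\in\cA(X)$,
at a real point $\lambda$ outside its spectrum, is
\[
N(\lambda)=\tau\bigl(\one_{(-\infty,\lambda)}(A)\bigr)\:.
\]
As $\tau$ is faithful, distinct gaps give distinct values of $N$, all in
$(0,n)$. We use the following result, from \cite{CHMM}, see also
\cite{MaMa99}.

\begin{proposition}\label{pr-K}
The group $K_0(\cA_\omega)$ is isomorphic to $\Z^2$, and its image under
$\tau$ is $\Z+\theta\Z$.
\end{proposition}

Suppose that $\theta$ is irrational. Then $\tau$ is an isomorphism from
$K_0(\cA_\omega)$ onto $\Z+\theta\Z$. If $A\in\cA(X)$ is self-adjoint and
invertible, there are unique integers $k,l$ with $N(0)=k+l\theta$. We call
$l=l(A)$ the {\em label} of $A$.

\subsection{Spectral flow}

Let $(B_t)_{t\in[0,1]}$ be a norm-continuous path of bounded self-adjoint
Fredholm operators. Its {\em spectral flow} $\flow(B_t)$ is the net number of
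eigenvalues which cross 0 upwards, see \cite{phil}. A kernel at an endpoint is
counted with weight $1/2$. That is, we average the flows of $(B_t+\delta)$ and
$(B_t-\delta)$ for small $\delta>0$.

The flow is additive under concatenation and under direct sum. It changes sign
if the path is reversed, or if $B_t$ is replaced by $-B_t$. It is invariant
under homotopies with fixed endpoints and under free homotopies of loops, and
it is an integer for a loop. It vanishes if $\dim\ker B_t$ is constant.

\begin{lemma}\label{le-flow}
(i) If $(M_t)$ is a norm-continuous path of invertible operators, then
$\flow(M_t^*B_tM_t)=\flow(B_t)$.

(ii) If $(K_t)$ is a norm-continuous path of self-adjoint operators of rank at
most $m$, then $|\flow(B_t+K_t)-\flow(B_t)|\leq 2m$. If $(B_t)$ and $(K_t)$
are loops, the two flows are equal.
\end{lemma}

\begin{proof}
(i) The group of invertible operators is connected, so $(M_t)$ can be deformed
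to the constant path 1. During the deformation, the kernels at the two
endpoints keep their dimensions.

(ii) By the homotopy $B_t+sK_t$, the difference equals
$\flow(B_1+sK_1)-\flow(B_0+sK_0)$, where $s$ runs over $[0,1]$. For loops, the
two terms cancel. In general, each of the two segments is homotopic to a
concatenation of at most $m$ segments whose direction has rank one. By
interlacing of eigenvalues, the flow along such a segment lies in $[-1,1]$.
\end{proof}

\section{The Green Kernel Decays Fast Along a Free Subgroup}\label{se-green}

In this section, $A$ is periodic, self-adjoint, invertible, and of range $R$.
Its {\em Green kernel} is $G=A^{-1}$. The norm of $G$ is large when the gap is
narrow. Our aim is to obtain a rate of decay which does not depend on this
norm.

\begin{definition}[First-passage coefficients]
For a half-plane $S$, let $\cK(S)$ be the space of those $u\in\ell^2(X)$ which
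vanish outside $S$, and satisfy $Au(x)=0$ whenever $d(x,\partial S)>R$. For
half-planes $S'\subset S$, set
\[
q(S,S')=\sup\bigl\{\,\|\one_{S'}u\| \ \bigm| \ u\in\cK(S),\ \|u\|\leq 1\,\bigr\}\:.
\]
\end{definition}

By periodicity, $q(\gamma S,\gamma S')=q(S,S')$ for all $\gamma\in\Gamma$.

\begin{lemma}\label{le-mult}
Let $S_1\supset S_2\supset\cdots\supset S_k$ be half-planes, and let
$f\in\ell^2(X)$ vanish on $S_1$. Then
\[
\|\one_{S_k}Gf\|\ \leq\ q(S_1,S_2)\cdots q(S_{k-1},S_k)\,\|Gf\|\:.
\]
\end{lemma}

\begin{proof}
Set $u_j=\one_{S_j}Gf$, and take a site $x$ with $d(x,\partial S_j)>R$. If
$x\in S_j$, then $Au_j(x)=f(x)=0$. If $x\notin S_j$, then $u_j$ vanishes
within distance $R$ of $x$, and again $Au_j(x)=0$. So $u_j\in\cK(S_j)$, and
$\|u_{j+1}\|\leq q(S_j,S_{j+1})\|u_j\|$.
\end{proof}

\begin{lemma}[Traffic Inequality]\label{le-traffic}
Let $S$ be a half-plane bounded by the axis of an element $c\in\Gamma$ of
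translation length $\ell$. Let $H\subset S$ be a half-plane with
$d(H,\partial S)\geq 1$. For any pairwise disjoint half-planes $S_j\subset H$,
we have
\begin{equation}\label{eq-traffic}
\sum_j q(S,S_j)^2\ \leq\ C_0\,n\,(1+\ell)(1+2/\ell)\:.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the set of sites within distance $R$ of $\partial S$, and let
$I:\ell^2(E)\rightarrow\ell^2(X)$ be the inclusion. We have
$I^*G^2I\geq\|A\|^{-2}$. So
\[
W=GI\,(I^*G^2I)^{-1/2}
\]
is an isometry from $\ell^2(E)$ onto $G\ell^2(E)$, and it commutes with $T_c$.
Its range contains $\cK(S)$. Set $r(x)=\sum_{y\in E}|W(x,y)|^2$. By the
Cauchy--Schwarz inequality, $|u(x)|^2\leq r(x)\|u\|^2$ for all $u\in\cK(S)$.
Therefore
\[
\sum_j q(S,S_j)^2\leq\sum_{x\in X_H}r(x)\:.
\]
Since $|W(cx,cy)|=|W(x,y)|$, we can sum $|W(x,y)|^2$ over the $c$-orbits of
pairs $(x,y)$ in two ways. The columns of $W$ are unit vectors, so
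\begin{equation}\label{eq-conserv}
\sum_{x\in\langle c\rangle\backslash X}r(x)
=\sum_{y\in\langle c\rangle\backslash E}\ \sum_{x\in X}|W(x,y)|^2
=\#\bigl(\langle c\rangle\backslash E\bigr)\leq C_0\,n\,(1+\ell)\:.
\end{equation}
Finally, the orthogonal projection of $H$ on $\partial S$ has length at most
$2\log\coth(1/2)<2$. Hence each $c$-orbit has at most $1+2/\ell$ sites in $H$.
\end{proof}

The conservation law \eref{eq-conserv} resembles the identity
$\sum_i q_i/(1+q_i)=1$ of \cite{MaMa07}. It implies that, among many disjoint
branches, most receive little traffic. We now assemble four such branches.

\begin{definition}[Schottky system]
A {\em Schottky system} consists of elements $a,b\in\Gamma$, of half-planes
$S_a,S_{a^{-1}},S_b,S_{b^{-1}}$ placed in this counterclockwise order and at
mutual distance at least 1, and of points $p_s\in\partial S_s$, such that
\[
\forall s\in\{a,a^{-1},b,b^{-1}\},\qquad
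s\,(S_{s^{-1}})^c=S_s,\qquad s\,p_{s^{-1}}=p_s\:.
\]
Set $D=\HH\setminus\bigcup_s S_s$. A {\em cross} is the union of the four
geodesic segments which join some interior point of $D$ to the points $p_s$.
\end{definition}

By the ping-pong argument, $a$ and $b$ freely generate a subgroup $\Lambda$,
and the convex sets $wD$, $w\in\Lambda$, form a locally finite partition of
$\HH$. Let $|w|$ be the length of $w$ as a reduced word. We have
$d(D,wD)\geq|w|-1$.

\begin{theorem}\label{th-decay}
There exists a Schottky system, with a cross of total length at most
$C_1\log(n+1)$, such that
\begin{equation}\label{eq-decay}
\forall w\in\Lambda,\qquad \|\one_{wD}\,G\,\one_D\|\ \leq\ \|G\|\;20^{\,1-|w|}\:.
\end{equation}
\end{theorem}

\begin{proof}
We start with choices that depend only on $\Gamma$. Fix the axis of some
$c_0\neq 1$, and a point $o$ on it. Let $S_+$ be a closed half-plane bounded
by this axis, and set $S_-=(S_+)^c$. The pairs of fixed points of elements of
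$\Gamma$ are dense among the pairs of points at infinity. Using high powers of
a suitable element, we see that every half-plane contains a translate of $S_+$
and a translate of $S_-$. In particular, there are
$h_1^{\pm},h_2^{\pm}\in\Gamma$ such that $h_1^{\pm}S_\pm$ and $h_2^{\pm}S_\pm$
are disjoint subsets of $S_\pm$. The $2^k$ products of $k$ factors from
$\{h_1^{\pm},h_2^{\pm}\}$ then map $S_\pm$ onto disjoint subsets of $S_\pm$.

Fix half-planes $H_1,\ldots,H_4$ in counterclockwise order and at mutual
distance at least 1, and a point $o'$ outside their closures. Set
$(\epsilon_1,\ldots,\epsilon_4)=(+,-,+,-)$, and fix $g_i\in\Gamma$ with
$g_iS_{\epsilon_i}\subset H_i$.

Now let $\gamma_i$ be the product of $g_i$, on the right, by $k$ factors drawn
uniformly from $\{h_1^{\epsilon_i},h_2^{\epsilon_i}\}$, all the draws being
independent. The half-plane $S_i=\gamma_iS_{\epsilon_i}$ is uniformly
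distributed among $2^k$ disjoint subsets of $H_i$. It is bounded by the axis
of a conjugate of $c_0$. For $i\neq j$, condition on $S_i$ and apply Lemma
\ref{le-traffic} with $S=S_i^c$ and $H=H_j$. Summing over the twelve pairs, we
obtain
\[
\mathbb{E}\Bigl[\ \sum_{i\neq j}q(S_i^c,S_j)^2\Bigr]\ \leq\ C_2\,n\,2^{-k}\:.
\]
Let $k$ be the least positive integer for which the right-hand side is at most
$1/400$. Then for some outcome of the draws,
\begin{equation}\label{eq-small}
\forall i\neq j,\qquad q(S_i^c,S_j)\leq 1/20\:.
\end{equation}
Set $a=\gamma_1\gamma_2^{-1}$ and $b=\gamma_3\gamma_4^{-1}$. With
$(S_a,S_{a^{-1}},S_b,S_{b^{-1}})=(S_1,S_2,S_3,S_4)$ and the points
$\gamma_io$, they form a Schottky system. The distances $d(o',\gamma_io)$ are
$O(k)$, so the cross centered at $o'$ has length at most $C_1\log(n+1)$.

Inequality \eref{eq-decay} is clear for $w=1$. Let $w=s_1\cdots s_m$ be a
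reduced word, and set
\[
S^{(j)}=s_1\cdots s_{j-1}\,S_{s_j}=s_1\cdots s_j\,(S_{s_j^{-1}})^c\:.
\]
These half-planes decrease with $j$. The first one is disjoint from $D$, and
the last one contains $wD$. By periodicity and \eref{eq-small},
\[
q(S^{(j)},S^{(j+1)})=q\bigl((S_{s_j^{-1}})^c,S_{s_{j+1}}\bigr)\leq 1/20\:.
\]
Lemma \ref{le-mult} gives \eref{eq-decay}.
\end{proof}

Fix such a system. Since $\Lambda$ is free, we may multiply the $T_w$ by
phases so that $w\mapsto T_w$ is a genuine representation of $\Lambda$. Let
$F\subset D\cup aD$ be a set whose translates by $\Lambda$ partition $\HH$.
Given a bounded operator $B$ commuting with the $T_w$, and a representation
$\rho:\Lambda\rightarrow GL_2(\CC)$, set
\begin{equation}\label{eq-twist}
B_w=\one_F\,B\,T_w\,\one_F,\qquad B_\rho=\sum_{w\in\Lambda}B_w\otimes\rho(w)\:.
\end{equation}
When the sum converges in norm, it is an operator on
$\ell^2(X_F)\otimes\CC^2$. The sum is finite if $B$ has finite range.

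\begin{corollary}\label{co-invert}
If $\|\rho(s)\|\leq 6$ for all $s\in\{a,a^{-1},b,b^{-1}\}$, then $A_\rho$ is
invertible.
\end{corollary}

\begin{proof}
From \eref{eq-decay} and $F\subset D\cup aD$, we get
$\|G_w\|\leq 4\|G\|\,20^{\,3-|w|}$. There are $4\cdot3^{m-1}$ words of length
$m\geq 1$, and $3\cdot 6<20$. So the series $G_\rho$ converges absolutely.
Inserting $1=\sum_v T_v\one_FT_v^{-1}$ between two operators gives
$(BB')_w=\sum_vB_vB'_{v^{-1}w}$. Hence $A_\rho G_\rho=G_\rho A_\rho=1$.
\end{proof}

Observe that $\|G\|$ affects the norm of $G_\rho$, but not its existence.
Only the existence will be used.

\section{Explicit Edge Flow Computations}\label{se-edge}

The element $a$ of Theorem \ref{th-decay} depends on $A$. We therefore need to
read the label along the axis of any element of $\Gamma$.

\subsection{The edge flow along an axis}

Fix $c\neq 1$ and a half-plane $S$ bounded by its axis. A {\em side} is a
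$c$-invariant set $Y\subset X$ which differs from $X_S$ by finitely many
$c$-orbits. A {\em period} of a $c$-invariant set $Y\subset X$ is a set $Q$ of
representatives of its $c$-orbits, whose orthogonal projection on the axis is
bounded. For an operator $B$ of finite range commuting with $T_c$, set
\begin{equation}\label{eq-floquet}
B_Y(z)=\sum_{k\in\Z}z^k\,\one_Q\,B\,T_c^k\,\one_Q,\qquad z\in\TT\:.
\end{equation}
This is a finite sum of operators on $\ell^2(Q)$.

For $Y=X$, formula \eref{eq-floquet} is the Fourier decomposition of $B$ with
respect to $T_c$. So $B\mapsto B_X(z)$ is a $*$-homomorphism, and
$\max_z\|B_X(z)\|=\|B\|$. By density, every $B\in\cA(X)$ defines a
norm-continuous loop $B_X(z)$. If $Y$ is a side, we let $B_Y(z)$ be the
compression of $B_X(z)$ to $Y$, in agreement with \eref{eq-floquet}. The
commutator $[B_X(z),\one_Y]$ has finite rank if $B$ has finite range, so it is
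compact for all $B\in\cA(X)$. Consequently, $B_Y(z)$ is Fredholm whenever $B$
is invertible.

\begin{definition}[Edge flow]
The {\em edge flow} $e_{c,S}(A)$ of an invertible self-adjoint $A\in\cA(X)$ is
the spectral flow of $A_Y(z)$, where $Y$ is a side and $z$ goes once
counterclockwise around $\TT$.
\end{definition}

\begin{lemma}\label{le-hom}
The edge flow depends neither on the side nor on the period. There is a
homomorphism $\bar e:K_0(\cA_\omega)\rightarrow\Z$, with $\bar e[1]=0$, such
that $e_{c,S}(A)=\bar e\,[\one_{(-\infty,0)}(A)]$ on every magnetic lattice
with multiplier $\omega$.
\end{lemma}

\begin{proof}
A change of period conjugates $A_Y(z)$ by a diagonal unitary whose entries are
constant phases times $z^{k(x)}$, with $k$ bounded. Lemma \ref{le-flow}(i)
applies. Adding an orbit to $Y$ adds a one-dimensional summand and a loop of
perturbations of bounded rank. Lemma \ref{le-flow}(ii) applies. Two
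equivariant maps $X\rightarrow\HH$ are at bounded distance, so they define the
same sides and periods. Hence $e_{c,S}$ is well defined on the invertible
self-adjoint matrices over $\cA_\omega$.

It is invariant under homotopy, additive under direct sum, and zero on $\pm1$.
So $P\mapsto e_{c,S}(1-2P)$ defines a homomorphism on $K_0$ which vanishes on
$[1]$. Finally, $A$ is homotopic to $1-2\cdot\one_{(-\infty,0)}(A)$ through
invertible self-adjoint elements.
\end{proof}

\subsection{A network on the tiling by $4g$-gons}

\begin{lemma}\label{le-network}
For every multiplier $\omega$, there is a magnetic lattice with $n=4g$, and an
invertible self-adjoint periodic operator $A$ on it, such that
$e_{c,S}(A)=\pm1$ for all $(c,S)$. The range of $A$ depends only on $\Gamma$.
\end{lemma}

\begin{proof}
Tile $\HH$ by the translates of a fundamental $4g$-gon. Let $X$ be the set of
oriented edges. Each of them belongs to the tile on its left, and is placed at
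a marked point of that tile. The action of $\Gamma$ on $X$ is free with $4g$
orbits, so $X$ carries translations $T_\gamma$ with multiplier $\omega$.

Let $\varphi$ map an oriented edge to the next one around its tile, and let
$\iota$ reverse the orientation. The cycles of $\varphi$, $\iota$ and
$\iota\varphi$ are finite. They correspond to the tiles, the edges and the
vertices. Define periodic unitaries by
\[
U\,T_\gamma\delta_{x_j}=T_\gamma\delta_{\varphi x_j},\qquad
V\,T_\gamma\delta_{x_j}=T_\gamma\delta_{\iota x_j}\:.
\]
Each of $U$, $V$ and $V^{-1}U$ is a direct sum of finite blocks, which are
finite in number modulo $\Gamma$. So the three spectra are finite. After
multiplying $U$ and $V$ by generic phases, none of them contains 1. Set
$\Phi(U)=i(1+U)(1-U)^{-1}$ and
\begin{equation}\label{eq-network}
A=\Phi(U)-\Phi(V)=2i\,(1-U)^{-1}\,V\,(V^{-1}U-1)\,(1-V)^{-1}\:.
\end{equation}
This operator is periodic, self-adjoint and invertible. It only connects equal
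or adjacent tiles.

Fix $(c,S)$. In the cylinder $\langle c\rangle\backslash\HH$, a
non-contractible closed edge path with the least number of edges is simple, so
it separates the two ends. It lifts to a simple bi-infinite edge path $L$,
invariant under $c$. Let $Y$ be the set of oriented edges of the tiles which
lie on the side of $L$ corresponding to $S$. It is a side, and it is invariant
under $\varphi$. Define a unitary $V'$ on $\ell^2(Y)$ by
$V'\delta_x=V\delta_x$ if $\iota x\in Y$, and $V'\delta_x=-\delta_x$
otherwise. The operator $A'=\Phi(U|_Y)-\Phi(V')$ differs from the compression
of $A$ only on the edges of $L$. By Lemma \ref{le-flow}(ii), we may compute
the edge flow with $A'$.

Factor $A'$ as in \eref{eq-network}. All the factors have finite range, and
all except $W-1$, where $W=V'^{-1}U|_Y$, have an inverse of finite range. Now
$W$ permutes the sites up to phases. It turns an oriented edge around its
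terminal vertex until it reaches $L$, and then moves on to the next vertex of
$L$. On the cycles around the vertices which are not on $L$, it agrees with
$V^{-1}U$, so $W-1$ has an inverse of finite range there.

The remaining sites form a single infinite orbit, on which $c$ acts as a shift
by some $j\neq0$. On this orbit, $W^jT_c^{-1}$ is diagonal and commutes with
$W$, so it is a scalar $\kappa\in\TT$. The corresponding block of $W_Y(z)$ is
a weighted cyclic permutation matrix of size $|j|$, whose $j$-th power is
$\kappa z^{-1}$. On this block,
\[
\det\bigl(1-W_Y(z)\bigr)=1-(\kappa z^{-1})^{\pm1}\:,
\]
which has a single and simple zero. Thus $A'_Y(z)$ is invertible for
$z\neq\kappa$, the kernel of $A'_Y(\kappa)$ has dimension one, and
$\|A'_Y(z)^{-1}\|=O(|z-\kappa|^{-1})$. The eigenvalue which vanishes at
$\kappa$ is analytic in $\arg z$, and by the last bound it vanishes to first
order. So it changes sign, and the flow is $\pm1$.
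\end{proof}

\begin{proposition}\label{pr-label}
Assume that $\theta$ is irrational. For all $(c,S)$ and every invertible
self-adjoint $A\in\cA(X)$, we have $e_{c,S}(A)=\pm\,l(A)$.
\end{proposition}

\begin{proof}
By Proposition \ref{pr-K} and Lemma \ref{le-hom}, we can view $\bar e$ as a
homomorphism from $\Z+\theta\Z$ to $\Z$ which vanishes on $\Z$. It is onto by
Lemma \ref{le-network}. So it maps $k+l\theta$ to $\pm l$.
\end{proof}

\section{Gap Labels and the Ten Martini Problem}\label{se-martini}

For a Schottky system, the surface $\Lambda\backslash\HH$ is a pair of pants,
and the cross cuts it into three funnels. We move a flat bundle in such a way
that the two eigenvalues of its holonomy around the first funnel turn in
opposite directions, while those around the other two funnels stay fixed. For
a unitary bundle, the two resulting flows would be subtracted. For a bundle
with a form of signature $(1,1)$, they are added.

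\begin{lemma}\label{le-path}
There is a continuous path of representations
$\rho_t:\Lambda\rightarrow U(1,1)$, $t\in[\pi/4,3\pi/4]$, with the following
properties.
\par
\quad (i) We have $\rho_t(a)=\diag(e^{it},e^{-it})$ and
$\|\rho_t(b^{\pm1})\|\leq 6$.
\par
\quad (ii) Each of $\rho_t(b)$ and $\rho_t(ab)$ is conjugate to a constant
diagonal unitary matrix, by a continuous path in $U(1,1)$.
\end{lemma}

\begin{proof}
Set $\beta=\pi/8$. On the given interval,
$\tan\beta\leq\cot(t/2)\leq\cot\beta$. So we can define $\xi=\xi(t)\geq0$ by
$\cosh2\xi=\cot\beta\,\cot(t/2)$. Define $\rho_t(a)$ as in (i), and set
\[
h=\left[\begin{array}{cc}\cosh\xi&\sinh\xi\\ \sinh\xi&\cosh\xi\end{array}\right],
\qquad
\rho_t(b)=h\,\diag(e^{i\beta},e^{-i\beta})\,h^{-1}
=\cos\beta+i\sin\beta\;h^2J\:.
\]
We have $h\in U(1,1)$ and $\|h^2\|=e^{2\xi}\leq2\cot^2\beta<12$. Since
$\sin\beta<2/5$, property (i) follows. Next,
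\[
\tfrac12\tr\rho_t(ab)=\cos t\,\cos\beta-\sin t\,\sin\beta\,\cosh2\xi=-\cos\beta\:.
\]
So $\rho_t(ab)$ has the constant eigenvalues $-e^{\pm i\beta}$, which are
distinct and of modulus one. Its two eigenlines are therefore $J$-orthogonal,
one being positive and the other negative. They vary continuously with $t$.
Normalized eigenvectors give the required path in $U(1,1)$.
\end{proof}

\begin{proposition}\label{pr-MW}
Let $A$ be periodic, self-adjoint, invertible, and of range $R$. Take a
Schottky system and a cross $Z$ as in Theorem \ref{th-decay}, and let $m$ be
the number of sites within distance $R$ of $Z$. For one of the half-planes $S$
bounded by the axis of $a$, we have
\[
|e_{a,S}(A)|\leq 8m\:.
\]
\end{proposition}

\begin{proof}
{\em The three funnels.} The cross divides $D$ into four regions: $D_1$
between $S_a$ and $S_{a^{-1}}$, $D_2$ between $S_b$ and $S_{b^{-1}}$, $D_3$
between $S_{a^{-1}}$ and $S_b$, and $D_4$ between $S_{b^{-1}}$ and $S_a$. Each
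point of $Z\cap D$ is assigned to one of the adjacent regions. Each region is
bounded by two arms of $Z$ and by two half-lines, which are halves of
geodesics $\partial S_s$ cut at $p_s$.

The generator $s$ maps $\partial S_{s^{-1}}$ to $\partial S_s$. It matches the
marked points, and it reverses the orientations induced by $D$. This
determines how the regions are glued along the half-lines: $D_1$ is glued to
$aD_1$, $D_2$ to $bD_2$, $D_4$ to $aD_3$, and $D_3$ to $bD_4$. Set
\[
(c_1,c_2,c_3)=(a,b,ab),\qquad (F_1,F_2,F_3)=(D_1,\,D_2,\,D_4\cup aD_3),\qquad
\Omega_j=\bigcup_{k\in\Z}c_j^kF_j\:.
\]
The {\em pieces} $w\Omega_j$, for $j=1,2,3$ and
$w\in\Lambda/\langle c_j\rangle$, form a partition of $\HH$. By the gluing
rules, their boundaries lie in $\Lambda Z$. We use $F=F_1\cup F_2\cup F_3$ in
\eref{eq-twist}.

The region $D_1$ accumulates at infinity on a single closed arc, which
contains no fixed point of $a$. So it has a bounded projection on the axis of
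$a$, and the image of $\Omega_1$ in the cylinder
$\langle a\rangle\backslash\HH$ reaches exactly one of the two ends. This
image has compact boundary, so it contains a neighborhood of that end. It
follows that $X_{\Omega_1}$ is a side for $a$ and a suitable $S$, with period
$X_{F_1}$.

\medskip

{\em Cutting along the cross.} Let $A'$ be obtained from $A$ by deleting the
entries between distinct pieces. It is self-adjoint and commutes with the
$T_w$, $w\in\Lambda$. If $A(x,y)\neq A'(x,y)$, the segment $[x,y]$ meets
$\Lambda Z$, so $x$ is within distance $R$ of $\Lambda Z$. There are at most
$m$ such sites in $F$. Therefore, for every $\rho$,
\begin{equation}\label{eq-rank}
\operatorname{rank}\,(A_\rho-A'_\rho)\leq 2m\:.
\end{equation}
The sets $F_i$ and $wF_j$ lie in the same piece if and only if $i=j$ and
$w\in\langle c_j\rangle$. Hence
\[
A'_\rho=\bigoplus_{j=1}^3\ \sum_{k\in\Z}A_{j,k}\otimes\rho(c_j)^k,\qquad
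A_{j,k}=\one_{F_j}\,A\,T_{c_j}^k\,\one_{F_j}\:.
\]
Set $A_j(z)=\sum_kz^kA_{j,k}$. The spectral flow of $A_1(z)$ around $\TT$ is
$e_{a,S}(A)$.

\medskip

{\em Moving the bundle.} Fix $\zeta\in\TT$. Let $\rho=\rho_{\zeta,t}$ be the
representation which maps $a$ to $\zeta\rho_t(a)$ and $b$ to $\rho_t(b)$, with
$\rho_t$ as in Lemma \ref{le-path}. We have $(A_w)^*=A_{w^{-1}}$, the same for
$A'$, and $(J\rho(w))^*=J\rho(w^{-1})$. So the operators
\[
B_t=(1\otimes J)A_\rho,\qquad B'_t=(1\otimes J)A'_\rho
\]
are self-adjoint. By Corollary \ref{co-invert}, every $B_t$ is invertible, and
thus $\flow(B_t)=0$. By \eref{eq-rank} and Lemma \ref{le-flow}(ii), the
operators $B'_t$ are Fredholm and
\begin{equation}\label{eq-4m}
|\flow(B'_t)|\leq 4m\:.
\end{equation}
Write $\rho(c_j)=h_j\diag(z_j,z'_j)h_j^{-1}$, where $h_j\in U(1,1)$ is
continuous in $t$. Here $(z_1,z'_1)=(\zeta e^{it},\zeta e^{-it})$, whereas
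$z_j$ and $z'_j$ are constant for $j=2,3$. Set
$M_t=\bigoplus_j1\otimes h_j$. Since $h_j^*J=Jh_j^{-1}$, we get
\[
M_t^*B'_tM_t=\bigoplus_{j=1}^3\ \Bigl(A_j(z_j)\oplus\bigl(-A_j(z'_j)\bigr)\Bigr)\:.
\]
The constant summands have no flow. By Lemma \ref{le-flow}(i),
\[
\flow(B'_t)=\flow\bigl(A_1(\zeta e^{it})\bigr)-\flow\bigl(A_1(\zeta e^{-it})\bigr)\:.
\]
The point $\zeta e^{-it}$ moves clockwise. So the right-hand side is the
{\em sum} of the counterclockwise flows of $A_1(z)$ along the two arcs
\[
\arg(z/\zeta)\in[\pi/4,3\pi/4]\qquad\text{and}\qquad
\arg(z/\zeta)\in[-3\pi/4,-\pi/4]\:.
\]
The four arcs obtained for $\zeta=1$ and $\zeta=i$ cover $\TT$ exactly once.
Adding the two instances of \eref{eq-4m} completes the proof.
\end{proof}

\begin{theorem}\label{th-main}
Let $\Gamma$ be a torsion-free cocompact Fuchsian group, and let $R>0$. There
is a constant $C=C(\Gamma,R)$ with the following properties. Consider any
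magnetic lattice with $n$ orbits and flux $\theta$, and any self-adjoint
periodic operator $A$ of range $R$. Set $L=Cn\log(n+1)$.
\par
\quad (i) For every real $\lambda$ outside the spectrum of $A$, there are
integers $k,l$ such that $N(\lambda)=k+l\theta$ and $|l|\leq L$.
\par
\quad (ii) The operator $A$ has at most $n(2L+1)$ gaps. Its spectrum is a
finite union of compact intervals, some of which may be points.
\end{theorem}

\begin{proof}
Assume first that $\theta$ is irrational. Propositions \ref{pr-label} and
\ref{pr-MW}, applied to $A-\lambda$, give $|l(A-\lambda)|\leq8m$. By
\eref{eq-count} and Theorem \ref{th-decay}, we have
$m\leq C_0n(4+C_1\log(n+1))$. This proves (i) in that case.

To reach rational fluxes, we add a weak constant field. In the upper
half-plane with coordinates $(x_1,x_2)$, the form $\eta=dx_1/x_2$ has norm
one, and $d\eta$ is the area form. Set
\begin{equation}\label{eq-field}
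A^t(x,y)=\exp\Bigl(it\int_{[x,y]}\eta\Bigr)\,A(x,y)\:.
\end{equation}
These operators are self-adjoint and of range $R$. They are norm-continuous in
$t$, because the integral is at most $R$ in absolute value on the non-zero
entries. For each $\gamma$, write $\gamma^*\eta-\eta=d\psi_\gamma$. Then $A^t$
commutes with the unitaries
$T^t_\gamma\delta_x=e^{-it\psi_\gamma(x)}T_\gamma\delta_x$. These define a
magnetic lattice, since
$\psi_{\gamma\gamma'}-\psi_\gamma\circ\gamma'-\psi_{\gamma'}$ is constant. By
Stokes' formula on a fundamental polygon, its flux is
$\theta_t=\theta\pm t\,\mathrm{area}(\Gamma\backslash\HH)/2\pi$.

For small $t$, the point $\lambda$ is outside the spectrum of $A^t$, and the
integrated density of states $N_t(\lambda)$ is continuous in $t$. Let
$t\rightarrow0$ along values for which $\theta_t$ is irrational. We have
$N_t(\lambda)=k_t+l_t\theta_t$ with $|l_t|\leq L$, so $k_t$ is bounded as
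well. Along a subsequence, $(k_t,l_t)$ is constant, and (i) follows in the
limit.

For each $l$, there are at most $n$ integers $k$ with $k+l\theta\in(0,n)$.
Distinct gaps give distinct values of $N$. This proves (ii).
\end{proof}

\begin{corollary}\label{co-fuchs}
Let $\Gamma$ be any discrete cocompact group of isometries of $\HH$. The
number of gaps of a self-adjoint periodic operator of range $R$ is bounded in
terms of $\Gamma$, $n$ and $R$ only. In particular, for every multiplier,
every self-adjoint matrix over the twisted group algebra of $\Gamma$ has
finitely many gaps in the regular representation.
\end{corollary}

\begin{proof}
By Selberg's lemma, $\Gamma$ has a torsion-free orientation-preserving
subgroup of finite index $j$. It has at most $jn$ orbits on $X$, and Theorem
\ref{th-main} applies to it. For the second statement, take
$X=\Gamma\times\{1,\ldots,n\}$.
\end{proof}

The {\em Harper operator} of a tiling, in a field of strength $t$, is the
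operator \eref{eq-field} built from the adjacency operator of its graph.
Corollary \ref{co-fuchs} applies to it directly.

\begin{corollary}\label{co-harper}
Consider a regular tiling of $\HH$, and a subgroup $\Gamma$ of finite index in
its symmetry group. There is an integer $K$ such that, for every field
strength and every real $\Gamma$-invariant potential, the sum of the Harper
operator and the potential has at most $K$ gaps.
\end{corollary}

\subsection{On the hypotheses}

We close with three comments on the scope of Theorem \ref{th-main}.

\medskip

\hspace*{1cm} $\bullet$ A. The bound on the label is optimal in $n$, up to the
logarithm. Indeed, let $\theta$ be irrational, and take the direct sum of $j$
copies of the operator of Lemma \ref{le-network}. Its range does not depend on
$j$, and by Proposition \ref{pr-label} its label is $\pm j=\pm n/4g$. We do
not know whether the logarithm is needed.

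\medskip

\hspace*{1cm} $\bullet$ B. The theorem does not extend to the norm closure
$\cA_\omega$, so it cannot follow from $K$-theory alone. By \cite{RTV},
projections over $\cA_\omega$ are compared by their traces: if
$\tau(P)<\tau(Q)$, then $P$ is equivalent to a subprojection of $Q$. For
irrational $\theta$, Proposition \ref{pr-K} then yields a strictly decreasing
sequence of projections $P_j\in\cA_\omega$. The operator $\sum_j2^{-j}P_j$ has
infinitely many gaps.

\medskip

\hspace*{1cm} $\bullet$ C. We used twice, in \eref{eq-conserv} and in
\eref{eq-rank}, that a cut of finite length meets finitely many degrees of
freedom. This fails for magnetic Schr\"odinger operators on $L^2(\HH)$. The
version of the problem for these operators is not settled by the present
paper.

\end{document}
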